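\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Open}{Open}
\DeclareMathOperator{\dep}{dep}

\title{Two Party Distribution Testing:\\ Simulation Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob observe the two coordinates of $t$ independent samples from an unknown joint distribution, and want to test a property of it. Andoni, Malkin and Nosatzki showed that spare samples can save communication in this model. Their lower bounds use reductions built for one problem at a time. We prove two simulation theorems that apply to whole classes of problems, and to protocols with any number of rounds.
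\begin{itemize}
\item {\bf Noisy sources}: suppose that the marginals are known and that each sample is correlated only with inverse-logarithmic probability. Then every $C$-bit protocol is simulated exactly by an algorithm that sees one half of each noiseless sample and opens $O(C)$ of the other halves. For testing dependence in any norm, this identifies the trade-off between samples and communication with a query complexity, up to logarithmic factors in the parameters, once the samples cover the alphabets.
\item {\bf Shared samples}: suppose that the players hold additive shares of samples from a distribution with no heavy letters. Then, for every label-invariant problem, the communication complexity equals the ordinary sample complexity up to polylogarithmic factors. Neither interaction nor an unlimited supply of samples helps.
\item {\bf Applications}: with enough samples over $[n]\times[m]$, $n\ge m$, the two-way complexity of tolerant independence testing is $\tilde\Theta(\sqrt m/\eps_2^2+m\eps_1/\eps_2^2+m\eps_1^2/\eps_2^4)$, and that of estimating mutual information is $\tilde\Theta(m)$.
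\end{itemize}
\end{abstract}

\section{Introduction}

Distribution testing asks how many samples are needed to decide whether an unknown distribution has a given property. For a tester that sees its samples in full, the answer is known for most basic properties. Often, however, the attributes of a sample are recorded in different places, and the scarce resource is communication.

Andoni, Malkin and Nosatzki \cite{AMN} introduced a two-party model for such situations. In the version studied here, Alice receives $X_1,\dots,X_t$ and Bob receives $Y_1,\dots,Y_t$, where the pairs $(X_i,Y_i)$ are independent samples from an unknown distribution $p$. They showed that independence over $[n]\times[m]$, $n\ge m$, can be tested with $\tilde O_\eps(n^2m/t^2+nm/t+\sqrt m)$ bits. They proved that one-way protocols need $\Omega(\sqrt m)$ bits, and conjectured that the whole trade-off is optimal for two-way protocols. They also identified the main obstacle to lower bounds: a reduction has to produce inputs that look like independent samples.

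Their independence protocol uses spare samples only to choose \emph{which} samples to compare. A general protocol can do more, since each of its bits may be a hash, a sketch or a majority vote over all the data. This leads to two questions.
\begin{itemize}
\item Is choosing samples and comparing them all that a protocol can usefully do?
\item Can the existing theory of sample complexity be transferred to communication, without a new reduction for each problem?
\end{itemize}

\subsection{Our Contributions}

We answer both questions positively for large classes of distributions. Some restriction is necessary. To decide whether $Y-X$ is constant or $\eps$-far from constant, the players can run an $O(1)$-bit equality test on $(X_i-X_1)_i$ and $(Y_i-Y_1)_i$, while comparing individual samples takes $\Omega(1/\eps)$ comparisons. Our first theorem excludes this example by noise, and our second by excluding heavy letters.

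\paragraph{Noisy Sources.}
Let $p$ have known marginals $\mu,\nu$, in which every letter has mass at least $1/N$. Write
\[
p_\rho=(1-\rho)\,\mu\otimes\nu+\rho\,p .
\]
An \emph{opening algorithm} sees one coordinate of each sample for free, and pays only when it opens a sample to see the other coordinate.

\begin{theorem*}[Noisy sources; see Theorem~\ref{thm:noisy}]
Let $\rho\le c/\log(N(C+t))$. For every $C$-bit protocol on $t$ samples there is an opening algorithm that, given at most $t$ samples from any $p$ with marginals $\mu,\nu$, produces exactly the distribution of the transcript on $p_\rho$. It opens $O(\rho(C+1))$ samples in expectation.
\end{theorem*}

Conversely, an opening can be carried out with logarithmic communication. So for any norm, communication and opening complexity agree for the problem of testing whether $\|p-\mu\otimes\nu\|$ is small or large. The agreement holds for every $t\ge N\log N$, up to logarithmic factors in the cost and in the distance parameters (Corollary~\ref{cor:char}).

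\paragraph{Shared Samples.}
Our second theorem needs no noise and has no dependence on $t$. For a distribution $q$ on $\Z_n$, let $X$ be uniform and let $Y=X+W$ with $W\sim q$. Thus the players hold additive shares of samples from $q$, which is the usual input format in secure computation.

\begin{theorem*}[Shared samples; see Theorem~\ref{thm:shared}]
Consider any label-invariant testing problem on distributions with $\|q\|_2^2\le c/\log^3 n$, and let $S$ be its sample complexity. For every $t\ge S$, its two-way communication complexity on shared samples is $\tilde\Theta(S)$.
\end{theorem*}

\paragraph{Tolerant Independence Testing.}
Let $\dep(p)$ be the $\ell_1$ distance between $p$ and the product of its marginals, which are now unknown. The second theorem turns known sample lower bounds into the following communication bounds.

\begin{theorem*}[Tolerant independence; see Theorem~\ref{thm:tolerant}]
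With sufficiently many samples over $[n]\times[m]$, $n\ge m$, distinguishing $\dep(p)\le\eps_1$ from $\dep(p)\ge\eps_2\ge2\eps_1$ has communication complexity
\[
\tilde\Theta\left(\frac{\sqrt m}{\eps_2^2}+\frac{m\eps_1}{\eps_2^2}+\frac{m\eps_1^2}{\eps_2^4}\right).
\]
Estimating $\dep(p)$ to within $\eps$ has complexity $\tilde\Theta(m/\eps^2)$. Estimating $I(X;Y)$ to within a small constant has complexity $\tilde\Theta(m)$.
\end{theorem*}

The case $\eps_1=0$ is the $t\to\infty$ end of the conjecture in \cite{AMN}. We do not treat its finite-$t$ terms here. We also do not know whether the first theorem holds for constant $\rho$, or with an algorithm that opens samples of $p_\rho$ instead of $p$.

\subsection{Related work}

\paragraph{Testing under communication constraints.}
The closest result to our second theorem is due to Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS}. They showed that $C$ interactive bits estimate the correlation of a binary or Gaussian pair no better, up to a constant factor, than $C$ samples do. Their data processing method has been applied to high-dimensional correlation testing \cite{ST} and to density estimation \cite{Liu}. It bounds a divergence from the product distribution, whereas tolerant testing compares two families of dependent distributions. Quantum protocols for two-party closeness testing are studied in \cite{BCLMS}. A different line of work gives each player complete samples \cite{ACT,DGKR}.

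\paragraph{Canonical testers.}
Valiant \cite{Val} showed that a single tester is essentially optimal for a broad class of symmetric properties. The closeness lower bound of \cite{AMN} suggested that a similar principle holds under communication constraints. Our theorems establish such a principle for correlated samples.

\paragraph{Lifting.}
Randomized lifting theorems simulate protocols by decision trees \cite{GPW,CFKMP}, and related theorems approximate rectangles by nonnegative juntas \cite{GLMWZ,KMR}. Our Lemma~\ref{lem:junta} is of the second kind. Those theorems require the correlation in each coordinate to be polynomially small in the number of coordinates, which here is the number of samples. Our first theorem allows inverse-logarithmic correlation, and the second has no dependence on the number of coordinates. Constant-size gadgets have recently been used to lift particular functions \cite{Pab}.

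\subsection{Our Techniques}

Both proofs remove the samples one at a time. Fix all samples but one, and let $f,g$ be the posterior densities of its two halves. Making that sample correlated multiplies the probability of the transcript by $\E_p[f(X)g(Y)]$. We reproduce this factor while rarely consulting $p$.

\paragraph{Simulation by opening samples.}
The processes $f-1$ and $g-1$ are martingales, and we split their product into dyadic scales by stopping times. The piece at scale $\delta$ has size $\delta^2$. It can therefore be realized by opening a sample with probability about $\rho\delta^2$, and only if a posterior has moved by $\delta$. So the probability of an opening is $O(\rho)$ times the information revealed about the sample. Announcing an opening leaks logarithmically many bits about the remaining samples, which causes further openings. For inverse-logarithmic $\rho$, this cascade dies out.

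The chain rule argument follows information complexity \cite{BJKS}. Continuous-time and martingale views of protocols appear in \cite{BGPW,GSTW}. Stopped random walks were used to simulate noisy queries in \cite{BB}.

\paragraph{Simulation by plain samples.}
For the second theorem we give up the order of the messages and work with one rectangle at a time, controlling $L^2$ norms. This writes the probability of each transcript as a sum of nonnegative terms, most of whose weight involves only $O(C)$ samples. Because the samples are identically distributed, polarization turns this representation into an algorithm. The argument needs small maximal correlation. We obtain it by writing the source as an average of empirical distributions of small batches.

\section{Preliminaries}

\paragraph{Notation.}
A \emph{source} is a distribution on $\mathcal X\times\mathcal Y$. Except in Section~\ref{sec:tolerant}, its marginals $\mu,\nu$ are fixed, and all their masses are at least $1/N$, where $N\ge2$. A \emph{density} is a nonnegative function of mean $1$ under $\mu$ or $\nu$. Norms of functions are $L^2$ norms under these measures or their powers. Information is measured in nats. The letter $c$ denotes a sufficiently small positive absolute constant, and $\tilde O,\tilde\Omega,\tilde\Theta$ hide polylogarithmic factors in the parameters.

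Protocols are two-way and randomized, and a $C$-bit protocol exchanges at most $C$ bits on every run. Its output is determined by the transcript and the public coins. To simulate a protocol we may fix its coins and then average the resulting simulations. For a testing problem $\cP$, let $\CC_t(\cP)$ be the least communication that gives error at most $1/3$ with $t$ samples.

\paragraph{Two standard facts.}

\begin{fact}[Grothendieck's inequality, with constant less than $2$ \cite{Kri}]\label{fact:groth}
For finitely many vectors $e_i,e'_j$ of norm at most $1$ in a real Hilbert space, there are random signs $\theta_i,\theta'_j$ with $\E[\theta_i\theta'_j]=\frac12\langle e_i,e'_j\rangle$ for all $i,j$.
\end{fact}

\begin{fact}[Negative association \cite{JP} and Hoeffding's bound]\label{fact:na}
Let $V_1,\dots,V_n$ be a uniformly random ordering of fixed numbers in $[-1,1]$ with sum $0$. For $q\in\mathbb R_{\ge0}^n$, we have $\Pr[|\sum_iq_iV_i|>r]\le2\exp(-r^2/(2\|q\|_2^2))$.
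\end{fact}

\section{Noisy Sources: Simulation by Opening Samples}

\begin{definition}
An \emph{opening algorithm} first marks each of its samples $(x_i,y_i)$ as a row or a column, without seeing the data. It is shown $x_i$ for every row and $y_i$ for every column. It may then adaptively \emph{open} samples, which reveals their other halves. Let $\Open_t(\cP)$ be the least worst-case number of openings that solves $\cP$ with $t$ samples and error at most $1/3$.
\end{definition}

\begin{theorem}[Noisy sources]\label{thm:noisy}
Let $\Pi$ be a $C$-bit protocol on $t$ samples, and let $0<\rho\le c/\log(N(C+t))$. There is an opening algorithm with the following properties for every source $p$ with marginals $\mu,\nu$. Given samples from $p$, its output has exactly the distribution of the transcript of $\Pi$ on $p_\rho$. It uses at most $t$ samples. In expectation it uses at most $16\rho t$ samples and opens $O(\rho(C+1))$ of them.
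\end{theorem}

Let $Z_i=(X_i,Y_i)\sim p_\rho$ be the inputs. We replace each $Z_i$ by an independent triple $W_i=(\ell_i,x_i^*,y_i^*)$, where $(x_i^*,y_i^*)\sim p$ and $\ell_i$ is an independent \emph{label}. Each player owns the following labels:
\[
\textsf{lin}\ \text{ with probability }\rho,\qquad
\textsf{top}\ \text{ with probability }4\rho,\qquad
k\in\{0,1,2,\dots\}\ \text{ with probability }2\rho4^{-k}.
\]
Over both players these probabilities add up to less than $16\rho$. With the remaining probability the label is void and the sample is never used. The half of $(x_i^*,y_i^*)$ on the side of the label's owner is \emph{visible}.

We build protocols $\Pi_0=\Pi,\Pi_1,\dots,\Pi_t$, whose rules do not depend on $p$. In $\Pi_j$ the players hold $X_{>j}$ and $Y_{>j}$, have private coins, and both know the labels and visible halves of $W_{\le j}$. A move is either a bit or a symbol ``open $i$'' with $i\le j$, after which both players know all of $W_i$. A run of $\Pi_j$ will be a run of $\Pi_{j-1}$ with at most two inserted moves, so every run has at most $T=C+2t$ moves. We use the same symbol for a protocol and its transcript.

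\subsection{Tool: posteriors as continuous martingales}

Fix $W_{<j}$ and $Z_{>j}$, and consider $\Pi_{j-1}$. Given $Z_j=(x,y)$, a partial transcript $\pi$ has probability $\alpha_\pi(x)\beta_\pi(y)$. Here $\alpha_\pi$ is the probability of Alice's moves and $\beta_\pi$ that of Bob's. Each player can compute the corresponding function from what he or she knows after $\pi$; no unopened half is involved.

Let $\PP_0$ be the law of the run when $Z_j\sim\mu\otimes\nu$. Define the densities $f_\pi=\alpha_\pi/\E_\mu\alpha_\pi$ and $g_\pi=\beta_\pi/\E_\nu\beta_\pi$. They are bounded by $N$. When $Z_j\sim p_\rho$, the probability of $\pi$ is
\begin{equation}\label{eq:target}
\PP_0(\pi)\,\big(1-\rho+\rho\,\E_{(x,y)\sim p}[f_\pi(x)g_\pi(y)]\big).
\end{equation}
The players can generate $\PP_0$ without $Z_j$. Alice sends the symbol $o$ with probability $r(o)=\E_\mu\alpha_{\pi o}/\E_\mu\alpha_\pi$, and Bob acts likewise. Note that $f_\pi=\sum_or(o)f_{\pi o}$.

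We let the $i$-th move occupy the time interval $(i-1,i]$. During her move, Alice privately runs a continuous martingale $\xi$ of distributions on symbols. It starts at $r$ and ends at a point mass, whose symbol she sends. For example, she can draw $o\sim r$ and let $\xi$ at local time $u$ be the posterior of $o$, given a Brownian motion with drift $e_o$ observed up to time $u/(1-u)$. During the move we put $f=\sum_o\xi(o)f_{\pi o}$. Bob does the same. Under $\PP_0$, every $f(x)$ is now a bounded continuous martingale that starts at $1$, is known to Alice, and changes only during her moves. The same holds for $g(y)$ and Bob. The subscript $\infty$ denotes values at the end of the run.

Let $M$ be a bounded nonnegative martingale that is known to Alice and changes only during her moves. She \emph{tilts by $M$ from time $\tau$} if, from then on, she reweights the law of her private path in each move by the ratio of the final and initial values of $M$. This multiplies the law of the run by $M_\infty/M_\tau$. If both players tilt, the two factors multiply.

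\subsection{Removing one sample}

Abbreviate $f=f(x_j^*)$ and $g=g(y_j^*)$, and put $a=f-1$ and $b=g-1$. Let $\tau_0$ be the first time that $a=1$. For $k\ge1$, let $\tau_k$ be the first time that $|a|=2^{-k}$. Let $a^{(k)}$ be $a$ stopped at $\tau_k$, so that $|a^{(k)}|\le2^{-k}$ for all $k\ge0$. Put $f^{(0)}=1+a^{(0)}$. Define $\tau'_k$, $b^{(k)}$ and $g^{(0)}$ in the same way for Bob. Times that never occur are infinite.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\textbf{Protocol $\Pi_j$}\\
The players generate a run of $\Pi_{j-1}$ according to $\PP_0$. If $\ell_j$ is void, nothing changes. If Alice owns $\ell_j$, they act as follows; if Bob owns it, the roles are exchanged.
\begin{enumerate}
\item Label $\textsf{lin}$. Alice tilts by $f^{(0)}$ from the start.
\item Label $k$. Let $U=2^{k-1}(a^{(k)}-a^{(k+1)})$ and $V=2^{k-1}(b^{(k)}+b^{(k+1)})$. At time $\tau=\tau_{k+1}$, Alice pauses her move and sends ``open $j$''. Bob sends $\sigma\in\{-1,1\}$ with probability $(1+\sigma V_\tau)/2$. From then on Alice tilts by $1+\sigma U$ and Bob tilts by $1+\sigma V$.
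\item Label $\textsf{top}$. At time $\tau=\tau_0$, Alice pauses her move and sends ``open $j$''. Let $\iota=\one[\tau_0<\tau_0']$. Bob sends $1$ with probability $\iota g_\tau/2$, and $0$ otherwise. After $1$, Alice tilts by $f$ and Bob tilts by $g$. After $0$, Bob tilts by $1-\iota g^{(0)}/2$.
\end{enumerate}
}}
\medskip

These rules are well defined. We have $|U|,|V|\le3/4$, and $g_\tau<2$ when $\iota=1$. Until the opening, only the visible half $x_j^*$ is used. Afterwards Bob can compute $V$, $\iota$ and $g^{(0)}$ from his stored private paths.

Let $\bar\Pi_j$ be the transcript of $\Pi_j$ with the two inserted moves, if any, deleted.

\begin{lemma}\label{lem:exact}
Given $W_{<j}$ and $Z_{>j}$, the transcripts $\bar\Pi_j$ and $\Pi_{j-1}$ have the same distribution.
\end{lemma}

\begin{proof}
Fix $W_j$ as well. We compute the density of the run, without the inserted moves, with respect to $\PP_0$. All martingales are evaluated at the end of the run unless a time is shown.

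For Alice's label $\textsf{lin}$, the density is $1+a^{(0)}$.

For her label $k$, the process $U$ vanishes up to time $\tau_{k+1}$. If there is an opening, the density is $\sum_\sigma\frac12(1+\sigma U)(1+\sigma V)=1+UV$. If there is none, the density is $1$, which again equals $1+UV$.

For her label $\textsf{top}$, an opening has $f_\tau=f^{(0)}=2$. The density is then
\[
\frac{\iota g_\tau}{2}\cdot\frac f2\cdot\frac g{g_\tau}+1-\frac{\iota g^{(0)}}2
=1+\frac\iota4\big(fg-f^{(0)}g^{(0)}\big).
\]
The last expression also holds when there is no opening, since then $\iota=0$.

Now average over the labels of both players. The two labels $k$ together contribute
\[
\tfrac\rho2(a^{(k)}-a^{(k+1)})(b^{(k)}+b^{(k+1)})+\tfrac\rho2(a^{(k)}+a^{(k+1)})(b^{(k)}-b^{(k+1)})
=\rho\big(a^{(k)}b^{(k)}-a^{(k+1)}b^{(k+1)}\big)
\]
to the density minus $1$. The sum over $k$ is $\rho a^{(0)}b^{(0)}$. The times $\tau_0$ and $\tau_0'$ cannot coincide when finite, because they lie in different players' moves. When both are infinite, $fg=f^{(0)}g^{(0)}$. Hence the two labels $\textsf{top}$ contribute $\rho(fg-f^{(0)}g^{(0)})$. The averaged density is
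\[
1+\rho\big(a^{(0)}+b^{(0)}+a^{(0)}b^{(0)}+fg-f^{(0)}g^{(0)}\big)=1-\rho+\rho fg .
\]
Averaging over $(x_j^*,y_j^*)\sim p$ gives \eqref{eq:target}.
\end{proof}

\subsection{Protocol analysis}

Let $q_j$ be the probability that $\Pi_j$ opens $j$, and let $\gamma_j=I(\Pi_{j-1};Z_j\mid Z_{>j},W_{<j})$.

\begin{lemma}\label{lem:cost}
We have $q_j\le360\rho\gamma_j$ and $I(\bar\Pi_j;W_j\mid Z_{>j},W_{<j})\le2\rho\gamma_j+2q_j\ln N$.
\end{lemma}

\begin{proof}
Let $\phi(u)=u\ln u-u+1$. Below, expectations are taken over $Z_{>j}$, $W_{<j}$, $(x_j^*,y_j^*)$ and a run drawn from $\PP_0$. Under $\PP_0$ the posterior of $Z_j$ is a product. So $\gamma^0=\E[\phi(f_\infty)+\phi(g_\infty)]$ is the value that $\gamma_j$ would have if $Z_j\sim\mu\otimes\nu$. Mutual information is concave in the input distribution, so $\gamma_j\ge(1-\rho)\gamma^0\ge\gamma^0/2$.

For the labels that can cause an opening, the run follows $\PP_0$ until the opening occurs. Let $a^*$ be the maximum of $|a^{(0)}|$ over time. The probability that Alice opens $j$ is at most
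\[
\sum_{k\ge0}2\rho4^{-k}\Pr[a^*\ge2^{-k-1}]+4\rho\Pr[a^*\ge1]\le15\rho\,\E(a^*)^2 .
\]
We apply Doob's inequality, then the bound $\phi(1+u)\ge u^2/3$ on $[-1,1]$, and then the convexity of $\phi$:
\[
\E(a^*)^2\le4\E(a^{(0)}_\infty)^2\le12\E\phi(f^{(0)}_\infty)\le12\E\phi(f_\infty).
\]
Adding Bob's openings gives $q_j\le180\rho\gamma^0\le360\rho\gamma_j$.

The mutual information in the statement is at most the expected relative entropy, with respect to $\PP_0$, of the run given $W_j$. For Alice's label $\textsf{lin}$, this averages to $\E\phi(f^{(0)}_\infty)\le\E\phi(f_\infty)$. So the two labels $\textsf{lin}$ contribute at most $\rho\gamma^0\le2\rho\gamma_j$. For every other label, the density is $1$ on runs without an opening and at most $N^2$ on runs with one. These labels contribute at most $2q_j\ln N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
Let $\Phi_j=I(\Pi_j;Z_{>j}\mid W_{\le j})$, so that $\Phi_0\le C$. Let $E_j$ record whether $j$ was opened and, if so, the position of the opening and the reply. Then $\bar\Pi_j$ and $E_j$ determine $\Pi_j$. The binary entropy of $q_j$ is at most $q_j\ln(e/q_j)\le q_j\ln(eT)+1/T$. Hence $H(E_j)\le q_j\ln(2eT^2)+1/T$. By the chain rule,
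\begin{align*}
\Phi_j&\le I(\bar\Pi_j;Z_{>j},W_j\mid W_{<j})+H(E_j)\\
&=I(\bar\Pi_j;Z_{>j}\mid W_{<j})+I(\bar\Pi_j;W_j\mid Z_{>j},W_{<j})+H(E_j).
\end{align*}
By Lemma~\ref{lem:exact}, the first term equals $I(\Pi_{j-1};Z_{>j}\mid W_{<j})=\Phi_{j-1}-\gamma_j$. Lemma~\ref{lem:cost} and the bound on $\rho$ now give
\[
\Phi_j\le\Phi_{j-1}-\gamma_j+\rho\gamma_j\big(2+360\ln(2eT^2N^2)\big)+\frac1T\le\Phi_{j-1}-\frac{\gamma_j}2+\frac1T .
\]
Summing over $j$, we get $\sum_j\gamma_j\le2(C+1)$. Therefore $\sum_jq_j\le720\rho(C+1)$.

The algorithm draws the labels and takes one sample from $p$ for each nonvoid label. It marks the sample as a row if Alice owns the label, and as a column otherwise. It then plays both sides of $\Pi_t$, which has no other inputs, and deletes all inserted moves. By Lemma~\ref{lem:exact}, the result is distributed as $\Pi_0$. The same lemma shows that later stages preserve the law of $\Pi_j$, so sample $j$ is opened with probability $q_j$.
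\end{proof}

\subsection{Communication vs number of samples}

For a problem $\cP$ on sources with marginals $\mu,\nu$, let $\cP_\rho$ be the problem obtained by replacing each instance $p$ by $p_\rho$.

\begin{corollary}\label{cor:char}
Let $\rho=c/\log(Nt)$. For every testing problem $\cP$:
\begin{enumerate}
\item $\Open_{O(t)}(\cP)=O(\CC_t(\cP_\rho)+1)$.
\item If $k=\Open_t(\cP)$, then $\CC_{t'}(\cP)=O((k+1)\log(Nt))$ for some $t'=O(\min\{t,Nk\}+N\log N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, we may assume $C\le t\lceil\log_2N\rceil+1$, since Alice can send her whole input. Apply Theorem~\ref{thm:noisy} and stop the algorithm after $20$ times its bound on the expected number of openings. The error is at most $1/3+1/20$, and a constant number of repetitions reduces it to $1/3$.

For the second part, the players run the algorithm on $t$ virtual samples, whose visible halves are drawn with public coins. They split their real samples into two pools. To open a row with visible half $x$, Alice sends the first unused index in the first pool with $X_i=x$, and Bob replies with $Y_i$. The reply has law $p(\cdot\mid x)$, as required. Columns are handled symmetrically with the second pool. The number of requests for a letter is at most $k$, and at most its number of virtual occurrences. By Chernoff bounds, the pools meet all requests with probability $0.99$. A constant number of repetitions restores the error.
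\end{proof}

Every norm satisfies $\|p_\rho-\mu\otimes\nu\|=\rho\|p-\mu\otimes\nu\|$. So for testing dependence in a norm, passing from $\cP$ to $\cP_\rho$ only rescales the thresholds by a logarithmic factor. For all such problems, the corollary also shows that a $C$-bit protocol has no use for more than $\tilde O(NC)$ samples, up to the same logarithmic losses.

\section{Shared Samples: Communication Equals Sample Complexity}

For a distribution $q$ on $\Z_n$, let $P_q$ be the law of $(X,X+W)$, where $X$ is uniform and $W\sim q$ is independent of $X$. Call $q$ \emph{flat} if $\sum_wq(w)^2\le c/\log^3n$. For a permutation $\pi$ of $\Z_n$, let $\pi q$ be the relabeled distribution.

\begin{theorem}[Shared samples]\label{thm:shared}
Let $\Pi$ be a $C$-bit protocol on any number of samples over $\Z_n\times\Z_n$. There is an algorithm that takes $O((C+1)\log^2n\,\log(n(C+1)))$ samples from $q$ and has the following property. For every flat $q$, its output is within total variation distance $0.03$ of the output of $\Pi$ on $P_{\pi q}$, where $\pi$ is uniformly random.

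Consequently, let $\cP$ be a label-invariant problem on flat distributions, with sample complexity $S\ge1$. For every $t\ge S$, on shared samples,
\[
\Omega\left(\frac S{\log^2n\,\log(nS)}\right)\le\CC_t(\cP)+1\le O(S\log n).
\]
\end{theorem}

We first return to general marginals $\mu,\nu$. A source $P$ defines an operator by $(Kg)(x)=\E_P[g(Y)\mid X=x]$. Call $P$ \emph{$\lambda$-weak} if its maximal correlation is at most $\lambda$, that is, if $\|Kg-1\|\le\lambda\|g-1\|$ for all $g$ of mean $1$. The adjoint of $K$ then satisfies the same bound.

\subsection{Tool: a nonnegative factorization for one sample}

Let $f$ and $g$ range over finite sets of densities, and write $s=\|f-1\|$ and $s'=\|g-1\|$. Both are at most $\sqrt N$. Say that a function $F(f,g)$ has \emph{cost} $(\alpha(f),\beta(g))$ if there are finitely many nonnegative functions $u_\omega,v_\omega$ with
\[
F(f,g)=\sum_\omega u_\omega(f)v_\omega(g),\qquad\sum_\omega u_\omega(f)^2\le\alpha(f),\qquad\sum_\omega v_\omega(g)^2\le\beta(g).
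\]
Costs add when functions are added. A cost $(\alpha,\beta)$ can be exchanged for $(r\alpha,\beta/r)$, for any constant $r>0$. We may also use an expectation of bounded random functions in place of the sum, since Carath\'eodory's theorem makes it finite.

\begin{lemma}\label{lem:one}
Let $0<\lambda\le1$. For some $\eta=O(\lambda\log N)$ there is a function $B(f,g)$ of cost $(1+\eta s^2,1+\eta s'^2)$ such that, for every $\lambda$-weak source $P$, the function $\E_P[fg]-B(f,g)$ has cost $(\eta s^2,\eta s'^2)$.
\end{lemma}

The point is that $B$ does not depend on $P$, and that the part which does is cheap.

\begin{proof}
Put $\sigma=\sqrt{2\lambda}\,s$ and $\tau=\sqrt{2\lambda}\,s'$. Let $R$ be the least power of two that is at least $\sqrt{2N}$, so that $\sigma,\tau\le R$. Let $\hat\sigma=0$ if $\sigma\le1/R$. Otherwise let $\hat\sigma$ be $\sigma$ rounded up to a power of two. Define $\hat\tau$ likewise. Each of them takes at most $L=O(\log N)$ values. Set
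\[
\chi=\max\{0,1-\hat\sigma^2\hat\tau^2\},\qquad B=\chi\cdot(1-\sigma\tau).
\]

\emph{The cost of $B$.}
Draw $\kappa>0$ with $\Pr[\kappa\ge r]=1/(1+r^2)$. Then $1/\kappa$ has the same law. Let $\bar\kappa$ be $\kappa$ clipped to $[1/R,R]$, and let $\xi$ be an independent uniform sign. Define
\[
u=(1+\hat\sigma^2)\,\one[\kappa\ge\hat\sigma]\,(1+\xi\sigma/\bar\kappa),\qquad
v=(1+\hat\tau^2)\,\one[1/\kappa\ge\hat\tau]\,(1-\xi\tau\bar\kappa).
\]
If $\kappa\ge\hat\sigma$ then $\sigma\le\bar\kappa$, so $u\ge0$. Similarly $v\ge0$. Since
\[
\Pr[\kappa\ge\hat\sigma,\ 1/\kappa\ge\hat\tau]=\frac{\chi}{(1+\hat\sigma^2)(1+\hat\tau^2)},
\]
we have $\E[uv]=B$.

If $\hat\sigma\ge1$, then $\E u^2\le2(1+\hat\sigma^2)\le1+12\sigma^2$. Otherwise $\E u^2\le1+\hat\sigma^2+4\sigma^2\E\bar\kappa^{-2}$, and
\[
\E\bar\kappa^{-2}\le1+\int_1^{R^2}\frac{dr}{1+r}=O(L).
\]
In both cases $\E u^2\le1+O(L)\sigma^2$. The bound for $v$ is symmetric.

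\emph{The cost of the remainder.}
We have
\begin{equation}\label{eq:rem}
\E_P[fg]-B=\chi\cdot\big(\sigma\tau+\langle f-1,Kg-1\rangle\big)+(1-\chi)\langle f,Kg\rangle .
\end{equation}
Restrict to those $f,g$ that have given values of $\hat\sigma$ and $\hat\tau$. Then $\chi\in[0,1]$ is a constant.

The first bracket in \eqref{eq:rem} equals $\sigma\tau(1+\frac12\langle e,e'\rangle)$. Here $e=(f-1)/s$ and $e'=(Kg-1)/(\lambda s')$ have norm at most $1$, and we read $0/0$ as $0$. By Fact~\ref{fact:groth},
\[
1+\tfrac12\langle e,e'\rangle=\E\Big[\tfrac12\sum_\pm(1\pm\theta(f))(1\pm\theta'(g))\Big],
\]
which has cost $(2,2)$. So the first term has cost $(2\sigma^2,2\tau^2)$.

The second term vanishes unless $w=\hat\sigma\hat\tau$ is positive. Put $\hat s=\hat\sigma/\sqrt{2\lambda}\ge s$ and $\hat s'=\hat\tau/\sqrt{2\lambda}\ge s'$. By passing to the adjoint if necessary, assume $\hat s\ge\hat s'$. The density $h=Kg$ satisfies $\|h-1\|\le\delta$, where $\delta=\lambda\hat s'$. Draw $x_1,\dots,x_k$ independently from $\mu$, with $k=\lceil\delta^{-2}\rceil$, and let
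\[
u=\frac1k\sum_if(x_i),\qquad v=\prod_ih(x_i).
\]
Then $\E[uv]=\langle f,h\rangle$, $\E u^2\le1+\hat s^2/k$ and $\E v^2\le(1+\delta^2)^k$.

If $\delta\le1$, the product of these two bounds is at most $8(1+\hat s^2\delta^2)$. If $\delta>1$, then $k=1$ and $\hat s>1$, so the product is at most $4\hat s^2\delta^2$. As $\hat s\delta=w/2$, it is always at most $8(1+w^2)$. Multiplying the function by $1-\chi=\min\{1,w^2\}$ multiplies this product by $(1-\chi)^2$, which leaves at most $16w^2$. So the second term has cost $(4\hat\sigma^2,4\hat\tau^2)$, which is at most $(16\sigma^2,16\tau^2)$.

Finally, add over all values of $(\hat\sigma,\hat\tau)$. Each $f$ and each $g$ takes part in at most $L$ of them. So \eqref{eq:rem} has cost $(18L\sigma^2,18L\tau^2)$.
\end{proof}

\subsection{Mixtures of weak sources}

From now on let $\Lambda=4e$ and $\lambda=\Theta(1/\log N)$, with $\lambda$ small enough that $(1+\Lambda)\eta\le1$.

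\begin{lemma}\label{lem:junta}
Let $F$ and $G$ be nonnegative functions on $\mathcal X^t$ and $\mathcal Y^t$. There are nonnegative functions $h_I$, for $I\subseteq[t]$, such that all $\lambda$-weak sources $P_1,\dots,P_t$ satisfy
\[
\E_{P_1\otimes\dots\otimes P_t}[FG]=\sum_Ih_I\big((P_i)_{i\in I}\big),\qquad
\sum_I\Lambda^{|I|}h_I\big((P_i)_{i\in I}\big)\le\|F\|\,\|G\|.
\]
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ is trivial. Write $F(x,x')=F_0(x')f_{x'}(x)$, where $x$ is the first coordinate and $f_{x'}$ is a density. Write $G=G_0\,g_{y'}$ in the same way. Then $\|F\|^2=\E[F_0^2(1+s^2)]$, where $s=\|f_{x'}-1\|$.

By Lemma~\ref{lem:one}, averaging $FG$ over the first sample gives
\[
\sum_\omega(F_0u_\omega)(G_0v_\omega)+\sum_\omega(F_0u^{P_1}_\omega)(G_0v^{P_1}_\omega),
\]
where only the second sum depends on $P_1$. Apply the induction hypothesis to each product. For the products in the second sum, add the index $1$ to every set $I$. The total weighted sum is at most
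\[
\sum_\omega\|F_0u_\omega\|\,\|G_0v_\omega\|+\Lambda\sum_\omega\|F_0u^{P_1}_\omega\|\,\|G_0v^{P_1}_\omega\| .
\]
By Cauchy--Schwarz, its square is at most
\[
\E\big[F_0^2(1+(1+\Lambda)\eta s^2)\big]\cdot\E\big[G_0^2(1+(1+\Lambda)\eta s'^2)\big]\le\|F\|^2\|G\|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:mixture}
Let $\Pi$ be a $C$-bit protocol on any number of samples, and let $k=C+8$. There is a randomized map $\mathcal A$, from $k$-tuples of $\lambda$-weak sources to transcripts, with the following property. Let $Q$ be any finitely supported distribution on $\lambda$-weak sources, and let $P_1,\dots,P_k$ be independent draws from $Q$. Then $\mathcal A(P_1,\dots,P_k)$ is within total variation distance $2^{-7}$ of the transcript of $\Pi$ on the source $\E_{P\sim Q}P$.
\end{theorem}

\begin{proof}
Fix the coins of $\Pi$. Its at most $2^C$ transcripts $z$ partition the inputs into rectangles, with indicators $F_zG_z$. We have $\sum_z\|F_z\|^2\|G_z\|^2=1$, and so $\sum_z\|F_z\|\|G_z\|\le2^{C/2}$. Let $h_{z,I}$ be the functions given by Lemma~\ref{lem:junta}. Define $\phi_z(P_1,\dots,P_k)$ as the average, over all orderings of its arguments, of
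\[
\sum_{|I|\le k}h_{z,I}(P_1,\dots,P_{|I|}).
\]
A sample from $\E_QP$ is obtained by drawing $P\sim Q$ and then sampling from $P$. Therefore $\E_{Q^k}\phi_z\le\Pr[\Pi=z]$, and the differences add up to at most $\delta=2^{C/2}\Lambda^{-k}$. The symmetric function $\psi=1-\sum_z\phi_z$ thus satisfies $0\le\E_{Q^k}\psi\le\delta$ for \emph{every} $Q$.

This implies a pointwise bound. For nonempty $J\subseteq[k]$, let $Q_J$ be the law of $P_i$ for a uniform $i\in J$. Inclusion--exclusion over maps from $[k]$ to $[k]$ gives
\[
\psi(P_1,\dots,P_k)=\frac1{k!}\sum_{\emptyset\ne J\subseteq[k]}(-1)^{k-|J|}\,|J|^k\,\E_{Q_J^k}\psi .
\]
Hence $|\psi|\le(2e)^k\delta=2^{C/2-k}\le2^{-8}$.

So $\mathcal A$ can output each $z$ with probability $\phi_z/(1+2^{-8})$, and an arbitrary transcript with the remaining probability. Its output law and the law of $\Pi$ both dominate the measure $z\mapsto\E\phi_z/(1+2^{-8})$. This measure has total mass at least $1-2^{-7}$.
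\end{proof}

\subsection{Analysis for shared samples}

\begin{proof}[Proof of Theorem~\ref{thm:shared}]
Here $N=n$. For $\xi\in\Z_n$, let $\hat q(\xi)=\E_{W\sim q}\exp(2\pi i\xi W/n)$. The characters diagonalize the operator of $P_q$. So its maximal correlation is $m(q)=\max_{\xi\ne0}|\hat q(\xi)|$, which is a convex function of $q$.

The algorithm first applies a uniformly random relabeling to its samples. Apply Fact~\ref{fact:na} to the real and imaginary parts of each Fourier coefficient. The relabeled distribution has $m\le\lambda/4$, except with probability
\[
4n\exp\Big(-\frac{\lambda^2}{64\sum_wq(w)^2}\Big)\le0.01,
\]
by flatness. Assume that this event holds, and call the relabeled distribution $q$.

Let $\tilde q$ be the empirical distribution of a batch of $D$ samples. Call it \emph{good} if $m(\tilde q)\le\lambda/2$. By Hoeffding's inequality, the probability $\beta$ of a bad batch is at most $4n\exp(-D\lambda^2/64)$. Let $k=C+8$ and $\beta'=2\beta/\lambda$. Some $D=O(\log^2n\,\log(nk))$ ensures that $2k\beta'\le0.01$. The algorithm draws $k$ batches and applies the map of Theorem~\ref{thm:mixture} to their sources $P_{\tilde q}$. If a batch is bad, it answers arbitrarily.

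We cannot simply condition on good batches, because that changes the source, and $\Pi$ has arbitrarily many samples. Instead, let $q_{\rm g}$ and $q_{\rm b}$ be the means of $\tilde q$ conditioned on being good and bad. (If $\beta=0$, take $q_{\rm b}=q_{\rm g}$.) Put
\[
r=(1-\lambda/2)\,q_{\rm g}+(\lambda/2)\,q_{\rm b}.
\]
Then $m(r)\le\lambda$, and $q=(1-\beta')q_{\rm g}+\beta'r$. Let $Q$ output $P_r$ with probability $\beta'$, and otherwise $P_{\tilde q}$ for a batch conditioned on being good. This is a distribution on $\lambda$-weak sources whose mean is exactly $P_q$. The algorithm's $k$ sources are within distance $k(\beta+\beta')\le0.01$ of $k$ draws from $Q$. The total error is at most $0.01+0.01+2^{-7}<0.03$.

If $\Pi$ solves a label-invariant problem, the algorithm solves it with error below $0.37$. A constant number of repetitions gives the lower bound on $\CC_t$. For the upper bound, Alice sends $S$ shares and Bob runs the tester.
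\end{proof}

\section{Tolerant Independence Testing: Communication Bounds}\label{sec:tolerant}

In this section $p$ is an arbitrary distribution on $[n]\times[m]$, with unknown marginals $\mu,\nu$. Recall that $\dep(p)=\|p-\mu\otimes\nu\|_1$. Define
\[
\Gamma(m,\eps_1,\eps_2)=\frac{\sqrt m}{\eps_2^2}+\frac{m\eps_1}{\eps_2^2}+\frac{m\eps_1^2}{\eps_2^4}.
\]

\begin{theorem}[Tolerant independence]\label{thm:tolerant}
Let $n\ge m\ge1/c$, let $0<\eps,\eps_2\le c$, and let $0\le\eps_1\le\eps_2/2$. The following problems have the stated communication complexity:
\begin{enumerate}
\item distinguishing $\dep(p)\le\eps_1$ from $\dep(p)\ge\eps_2$: $\tilde\Theta(\Gamma(m,\eps_1,\eps_2))$;
\item estimating $\dep(p)$ to within $\eps$: $\tilde\Theta(m/\eps^2)$;
\item estimating $I(X;Y)$ to within a sufficiently small constant: $\tilde\Theta(m)$.
\end{enumerate}
The lower bounds hold for two-way protocols and any number of samples. The upper bounds are one-way, apart from announcing the output, and use polynomially many samples.
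\end{theorem}

We use the following centralized bounds.

\begin{fact}\label{fact:central}
On a domain of size $m$, distinguishing $\ell_1$ distance at most $\eps_1$ from distance at least $\eps_2$ to the uniform distribution requires $\Omega(\Gamma(m,\eps_1,\eps_2)/\log m)$ samples, for $\eps_1<\eps_2\le c$. For $\eps_1\le c\eps_2$ and $\eps_2\le1$, $O(\Gamma(m,\eps_1,\eps_2))$ samples suffice with any known reference distribution \cite{CJKL}. Estimating entropy to within a sufficiently small constant requires $\Omega(m/\log m)$ samples \cite{VV}. The empirical entropy of $k$ samples has bias at most $\ln(1+m/k)$ \cite{Pan}.
\end{fact}

\begin{proof}[Proof of the lower bounds]
Let $M=\Theta(\log^3m)$ be sufficiently large, and let $m_1=\lfloor m/M\rfloor$. Given samples from a distribution $q_1$ on $[m_1]$, split every letter into $M$ equally likely copies, as in \cite{DK}. This gives samples from a flat distribution $q$ on $\Z_{m_1M}$. For every relabeling $\pi$, the source $P_{\pi q}$ fits inside $[n]\times[m]$ and satisfies
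\[
\dep(P_{\pi q})=\|q_1-\mathrm{Unif}\|_1,\qquad I(X;Y)=\ln m_1-H(q_1).
\]
By Theorem~\ref{thm:shared}, a $C$-bit protocol for the first or third problem solves the corresponding problem about $q_1$ with $\tilde O(C+1)$ samples. Fact~\ref{fact:central} gives the bounds. The second bound follows from the first with $\eps_1=\eps$ and $\eps_2=4\eps$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Alice can \emph{draw a row} by taking the value $x$ of a fresh sample. She then supplies Bob with samples from $p(\cdot\mid x)$ by sending the gaps between later occurrences of $x$. Averaged over $x\sim\mu$, each such conditional sample costs $O(\log n)$ bits and uses at most $n$ of the players' samples. Markov's inequality converts these into worst-case bounds, so it suffices to count conditional samples.

Using separate samples, Bob learns an approximation $\hat\nu$ to $\nu$ with any desired inverse-polynomial accuracy. Let $d(x)=\|p(\cdot\mid x)-\hat\nu\|_1$. Then $|\E_\mu d-\dep(p)|\le\|\hat\nu-\nu\|_1$.

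\emph{Mutual information.}
Bob estimates $H(Y)$ alone. He estimates $H(Y\mid X)$ by averaging the empirical entropies of $O(\log^2m)$ rows, with $O(m)$ samples each. The bias is small by Fact~\ref{fact:central}, and the variance is small because entropies lie in $[0,\ln m]$.

\emph{Estimating $\dep(p)$.}
We use multilevel sampling \cite{Gil}. Let $d_l$ be the empirical value of $d(x)$ from $m2^l$ conditional samples. By Cauchy--Schwarz, $\E(d_l-d)^2\le2^{-l}$. Choose $J=O(\log(1/\eps))$ with $2^{-J/2}\le\eps/4$, and write
\[
\E d_J=\E d_0+\sum_{l=1}^J\E(d_l-d_{l-1}).
\]
The variable at level $l$ has second moment at most $6\cdot2^{-l}$. Estimate its mean from $O(\lceil J2^{-l}/\eps^2\rceil)$ rows. The total variance is then a small multiple of $\eps^2$, and $O(mJ^2/\eps^2)$ conditional samples are used.

\emph{Testing.}
We may assume $\eps_1\ge\eps_2/m$, since this changes $\Gamma$ by at most a constant factor. Let $J=\lceil\log_2(16/\eps_2)\rceil$, and let $A$ be a large constant. If $\eps_1\ge\eps_2/(AJ^2)$, estimate $\dep(p)$ to within $\eps_2/5$, at cost $\tilde O(m/\eps_2^2)=\tilde O(\Gamma)$.

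Otherwise take $\|\hat\nu-\nu\|_1\le\eps_1$. Then $\E d\le2\eps_1$ in the close case and $\E d\ge\eps_2/2$ in the far case. There are at most $J$ powers of two $\delta\in[\eps_2/8,1]$, and
\[
d\le\eps_2/4+\sum_\delta2\delta\,\one[d\ge\delta].
\]
So in the far case some $\delta$ has $\Pr[d\ge\delta]\ge\eps_2/(8J\delta)$.

For each $\delta$, draw $r_\delta=\Theta(J\delta/\eps_2)$ rows. Test each row for $d\le\delta'$ versus $d\ge\delta$, where $\delta'=\Theta(J^2\delta\eps_1/\eps_2)$. For large $A$ we have $\delta'\le c\delta$, so Fact~\ref{fact:central} applies. Amplify the tests so that all are correct with probability $0.99$, and reject if any test rejects. With suitable constants, in the far case some row has $d\ge\delta$ with probability $0.99$. In the close case, Markov's inequality shows that some row has $d>\delta'$ with probability at most $\sum_\delta2r_\delta\eps_1/\delta'\le0.01$. Up to logarithmic factors, scale $\delta$ costs
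\[
r_\delta\,\Gamma(m,\delta',\delta)=\tilde O\left(\frac{\sqrt m}{\delta\eps_2}+\frac{m\eps_1}{\eps_2^2}+\frac{m\eps_1^2}{\delta\eps_2^3}\right)=\tilde O(\Gamma(m,\eps_1,\eps_2))
\]
conditional samples, because $\delta\ge\eps_2/8$.
\end{proof}

\end{document}
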